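# The Joining Cost of Unconditional Authentication in Quantum Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, to leading order, how large a credential a node must hold in order to authenticate to any other node of a quantum network with unconditional security. Suppose there are $n$ nodes, up to $t$ of them compromised, and the forgery probability is $2^{-L}$. Key predistribution with universal hashing costs about $2(t+1)L$ bits per node. We show that this is optimal for mutual authentication from classical credentials, even if the session is quantum. Unentangled quantum credentials halve the optimal cost to $(t+1)L$, and entangled credentials reduce it to $\min\{t+1,(n-1)/2\}L$. Entanglement therefore helps to leading order exactly when a majority can be compromised, and the total saving reaches a factor of four. For one-way authentication, a short classical protocol already achieves $(t+1)L$. The lower bounds hold for all parameters and any number of rounds. The constructions are efficient, and match the lower bounds asymptotically for large $t$ and $L$.

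## 1 Introduction

Two parties on an adversarial channel can recognise each other only through something they were given in advance. Quantum key distribution (QKD) can enlarge this initial resource but cannot create it. In a network, a node may not know whom it will later contact, so its initial resource must prepare it for every possible partner.

Battarbee, Goswami, Kashefi and Doosti [1] compare authentication mechanisms by the burden placed on a new participant, which they call the *joining cost*. They rate the unconditionally secure mechanisms poorly, because every pair of nodes needs its own key. Their analysis is qualitative and concerns known schemes. It leaves open what the cost must be when quantum public keys, entanglement and interaction are all allowed.

We answer this question, measuring joining cost by the size of a node's credential. Throughout, let

$$\mu=\min\{t+1,\ (n-1)/2\}.$$

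**Theorem 1.** *Let $0\le t\le n-2$, and let $n$ and the message length be at most $2^L$. The least joining cost of a perfectly complete scheme with forgery probability at most $2^{-L}$ obeys the following bounds, where $L'=L+2\log L+O(1)$.*

| Task | Credentials | Lower bound | Upper bound |
|---|---|---|---|
| one-way | classical or separable | $(t+1)L$ | $(t+20)(L+3)$ |
| one-way | arbitrary | $\mu L$ | $(\mu+19)(L+3)$ |
| mutual | classical | $2(t+1)L$ | $2(t+20)(L+4)$ |
| mutual | separable | $(t+1)L$ | $(t+2)L'+O(L^4)$ |
| mutual | arbitrary | $\mu L$ | $(\mu+1)L'+O(L^4)$ |

*The implied constants are absolute, and the constructions run in polynomial time.*

In the first three rows the ratio of the bounds tends to one as $t,L\to\infty$. In the last two it does so if also $t/L^3\to\infty$.

**Earlier work.** Classical authentication between two parties, such as that of Wegman and Carter [2], needs a shared key of about $2L$ bits. This holds without interaction [3] and with it [4]. De Lazzari et al. recently obtained mutual authentication from a single one-time key [5]. Key predistribution [6] replaces $n-1$ stored keys by $t+1$, which is optimal for distributing keys [7]. Multi-receiver authentication codes use the same idea [8]. The resulting $2(t+1)L$ is the best earlier cost that we know of.

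Qian and Zhandry [9] use conditional mutual information to limit how often quantum credentials can be used over a classical channel. Our limits concern a single use over a quantum channel. Schemes that rely on online intermediaries [10,11] lie outside our model.

### 1.1 Organisation of the Paper

Section 2 fixes the model and Section 3 proves the lower bounds. Section 4 builds the set-up resources, which are used for one-way authentication in Section 5 and for mutual authentication in Section 6. Section 7 discusses applications, and Section 8 states limitations and open questions.

## 2 Framework

Logarithms are binary, $h$ is the binary entropy, $L$ is a positive integer and $\epsilon=2^{-L}$. All registers are finite-dimensional.

### 2.1 Properties of Authentication

**Set-up.** A trusted dealer prepares a state on registers $S_1,\dots,S_n$, gives the *credential* $S_i$ to node $i$, and takes no further part.

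**Sessions.** Any ordered pair of nodes $(A,B)$ can run a session. Both know the two names, and each is started with an input in $\{0,1\}^\ell$, where $\ell\ge1$. They exchange quantum messages according to a fixed finite schedule, using private randomness and workspace. In a *one-way* scheme $B$ then accepts or rejects. In a *mutual* scheme both do. To authenticate a message, $A$ sends it in the clear and $B$ takes what arrives as his input.

**Completeness.** If the inputs agree and the channel is undisturbed, then with probability at least $1-\delta$ all deciding parties accept. We take $\delta\le1/2$, and call $\delta=0$ perfect completeness.

**Unforgeability.** Fix $(A,B)$ and a set $T$ of at most $t$ other nodes. A computationally unbounded adversary, Eve, receives their credentials $S_T$. She decides whether and when to start $A$ and $B$, chooses their inputs, and controls the content and timing of every message. She *forges* if a deciding party accepts at a moment when the other party has not been started with the same input. The probability of this must be at most $\epsilon$ for every $A$, $B$, $T$ and attack.

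### 2.2 Figures of Merit

**Joining cost.** This is $\max_i\log\dim S_i$, so a bit and a qubit each count as one unit.

**Set-up requirements.** Credentials are *classical* if the dealer's state is diagonal in the computational basis. They are *separable* if it is a mixture of states that are products across the nodes. Neither condition restricts the session.

## 3 Limits on Set-up

We use two published results.

**Recoverability [12–14].** For every state $\rho_{XYZ}$ there is a channel $\mathcal R:Z\to XZ$ with the following property. For every measurement, the relative entropy of its outcome on $\rho_{XYZ}$ with respect to its outcome on $\mathcal R(\rho_{YZ})$ is at most $I(X:Y|Z)_\rho$.

**Kitaev's inequality [15].** Let two initially uncorrelated parties run a finite quantum protocol, after which each accepts or rejects. Let $p$ and $p'$ be the largest probabilities with which an arbitrary partner can make the first and the second accept. When they run against each other, both accept with probability at most $pp'$.

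This form follows directly from the theorem on maximum output probabilities in [15]. The accepting branches are positive operators $X,Y$ with joint probability $\langle X,Y\rangle$, and $X\le pR$ for some strategy $R$. Hence $\langle X,Y\rangle\le p\langle R,Y\rangle\le pp'$.

We also use that the relative entropy between two coins of biases $\gamma$ and $\pi$ satisfies

$$D(\gamma\|\pi)\ge\gamma\log(1/\pi)-h(\gamma).\tag{1}$$

Put $L_\delta=(1-\delta)L-2h(\delta)$, so that $L_0=L$.

**Lemma 2.** *For all $A,B,T$ as above, $I(S_A:S_B|S_T)\ge L_\delta$. The bound improves to $2L_\delta$ if (a) the scheme is mutual and has classical credentials, or (b) the session consists of one message from $A$ to $B$.*

*Proof.* Fix an input $M$. An honest session on $M$, with the verdict of $B$ as outcome, is a measurement on $S_AS_B$. It accepts the true state with probability at least $1-\delta$. Eve can apply the recovery channel to $S_T$ and run the program of $A$ on the recovered credential, without starting $A$. The measurement therefore accepts the recovered state with probability at most $\epsilon$. Recoverability and (1) give the first claim.

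(a) Condition on $S_T=c$. Let $\gamma_c$ be the probability that both parties accept in an honest session on $M$. Let $\pi_c$ be the same probability when their credentials are instead drawn independently from the two conditional marginals. Let $p_c$ and $p'_c$ be Eve's best chances of making $A$, respectively $B$, accept $M$ without starting the other.

Kitaev's inequality gives $\pi_c\le p_cp'_c$. By data processing and (1),

$$I(S_A:S_B|S_T=c)\ge\gamma_c\log\frac1{p_c}+\gamma_c\log\frac1{p'_c}-h(\gamma_c).$$

Eve knows $c$, so $\mathbb E\,p_c\le\epsilon$ and $\mathbb E\,p'_c\le\epsilon$. With $\gamma=\mathbb E\,\gamma_c\ge1-\delta$, the log-sum inequality gives

$$\mathbb E\Big[\gamma_c\log\frac1{p_c}\Big]\ge\mathbb E\Big[\gamma_c\log\frac{\gamma_c}{p_c}\Big]\ge\gamma\log\frac\gamma\epsilon\ge\gamma L-h(\gamma),$$

and likewise for $p'_c$. Concavity of $h$ now yields $I(S_A:S_B|S_T)\ge2\gamma L-3h(\gamma)\ge2L_\delta$.

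(b) Dilate the program of $A$ on input $M$ to an isometry $S_A\to XJ$, where $X$ is the message. Then

$$I(S_A:S_B|S_T)=I(X:S_B|S_T)+I(J:S_B|S_TX).$$

The first term is at least $L_\delta$ by the opening argument, with $X$ recovered in place of $S_A$. For the second, consider the measurement that inverts the isometry and runs an honest session on some $M'\ne M$. It accepts the true state with probability at least $1-\delta$. Eve can obtain $X$ by starting $A$ on $M$, recover $J$ from $S_TX$, and carry out the sender's part of this measurement. Acceptance is then a forgery, so the second term is also at least $L_\delta$. ∎

*Proof of the lower bounds in Theorem 1.* Fix a node $A$ and a set $U=\{B_1,\dots,B_j\}$ of at most $t+1$ other nodes. The chain rule and Lemma 2 give

$$I(S_A:S_U)=\sum_{i=1}^{j}I(S_A:S_{B_i}|S_{B_1}\cdots S_{B_{i-1}})\ge|U|L_\delta.\tag{2}$$

Conditional entropy is concave and is non-negative on product states, so $H(S_A|S_U)\ge0$ for separable credentials. Taking $|U|=t+1$ gives $H(S_A)\ge(t+1)L_\delta$. Lemma 2(a) doubles this for mutual schemes with classical credentials.

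For arbitrary credentials, choose disjoint sets $U,U'$ of at most $t+1$ other nodes each, with $|U|+|U'|=2\mu$. Strong subadditivity gives $H(S_A|S_U)+H(S_A|S_{U'})\ge0$. By (2),

$$2H(S_A)\ge I(S_A:S_U)+I(S_A:S_{U'})\ge2\mu L_\delta.$$

Finally, $\log\dim S_A\ge H(S_A)$. ∎

These bounds hold for every node and need no restriction on $n$ or $\ell$. By Lemma 2(b), they double for single-message schemes. Interaction is therefore necessary to attain them.

## 4 Set-up Resources

### 4.1 Short inputs

We first compress the inputs by interactive hashing, in the manner of [4,16]. Put $g=8L+8$.

**Lemma 3.** *A perfectly complete scheme for $g$-bit inputs with forgery probability at most $\epsilon/2$ gives one for inputs of length $\ell\le2^L$ with forgery probability at most $\epsilon$, at the same joining cost.*

*Proof.* Read each input as a polynomial of degree less than $\ell$ over the field of order $2^{2L+2}$. On being started, each party draws and sends a uniform field element, $r_A$ or $r_B$. Here and below, a tilde marks a value as received. The parties run the given scheme on the tags

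$$\tau_A=(r_A,\tilde r_B,M_A(r_A),M_A(\tilde r_B)),\qquad \tau_B=(\tilde r_A,r_B,M_B(\tilde r_A),M_B(r_B)).$$

A forgery requires either a forgery on the tags, or $M_A\ne M_B$ with $\tau_A=\tau_B$. In the second case the polynomials agree at the point drawn by the party that was started later. That point was drawn after both inputs were fixed, so this has probability at most $\ell/2^{2L+2}\le\epsilon/4$. ∎

From now on the inputs are $g$-bit tags chosen by Eve.

### 4.2 Links

Let $k$ be even, let $\mathbb F$ be the field of order $2^k\ge n$, and let $d\ge0$. Addition in $\mathbb F$ is XOR of $k$-bit strings, and $\langle\cdot,\cdot\rangle$ is the standard bilinear form.

An *ideal link* gives $(a_A,v_A,y_A)$ to $A$ and $(a_B,v_B,y_B)$ to $B$. The values $a_A,v_A,a_B,v_B\in\mathbb F^d$ and $y_A\in\mathbb F$ are uniform and independent, and

$$y_B=y_A+\langle a_A,v_B\rangle+\langle a_B,v_A\rangle+\xi.\tag{3}$$

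Eve receives nothing from the link. She chooses $\xi$ before $B$ uses it, and $\xi=0$ in an undisturbed session.

Correlations of this type underlie the information-theoretic MACs of multi-party computation [17,18]. We need to prepare one for every pair while paying for the vectors only once per node. The two dealers below adapt polynomial key predistribution [6,7] and superdense coding [19].

**Lemma 4.** *Links can be provided by classical credentials of $(2d+t+2)k$ bits, or by entangled credentials of size $(2d+(n-1)/2)k$. In both cases, every attack using $t$ compromised credentials can be reproduced exactly against an ideal link.*

*Proof. The polynomial dealer.* Name the nodes by distinct elements of $\mathbb F$. Choose uniformly and independently:

- a symmetric polynomial $G(x,y)$ of degree at most $t+1$ in each variable;
- a vector $\alpha(x)$ of $d$ polynomials of degree at most $t+1$;
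- a vector $v_i\in\mathbb F^d$ for each node.

Node $i$ receives $a_i=\alpha(i)$, $v_i$ and the polynomial

$$\varphi_i(x)=G(x,i)+\langle\alpha(x),v_i\rangle.$$

The values $y_A=\varphi_A(B)$ and $y_B=\varphi_B(A)$ satisfy (3) with $\xi=0$.

Condition on all the $v_i$, so that the remaining data are linear in $(G,\alpha)$. Let $\Pi(x)=\prod_{c\in T}(x+c)$. Let $\nu$ be a vector of polynomials of degree at most $t$ with $\nu(c)=v_c$ for $c\in T$. Take any $\kappa\in\mathbb F$ and any vector $\theta$ of polynomials of degree at most one. Add $\Pi(x)\theta(x)$ to $\alpha$, and add

$$\Pi(x)\langle\theta(x),\nu(y)\rangle+\Pi(y)\langle\theta(y),\nu(x)\rangle+\kappa\,\Pi(x)\Pi(y)$$

to $G$. This preserves symmetry and the degree bounds. For $c\in T$ it fixes $a_c$. It also fixes $\varphi_c$, because the two changes to $\varphi_c$ cancel.

Since $\Pi(A)\Pi(B)\ne0$, the choice of $\theta$ shifts $(a_A,a_B)$ arbitrarily, and the choice of $\kappa$ then shifts $y_A$ arbitrarily. Thus $(a_A,a_B,y_A)$ is uniform given $S_T$ and all the $v_i$. Moreover, $S_T$ does not involve $v_A$ or $v_B$. So $S_T$ is independent of the link, and Eve can sample it herself.

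*The Bell-pair dealer.* Let $\Omega_0$ consist of $k/2$ Bell pairs. Label the Pauli operators $W_z$ on $k/2$ qubits additively by $z\in\mathbb F$, so that the states $\Omega_z=(W_z\otimes I)\Omega_0$ form the Bell basis. Each node receives independent uniform $a_i,v_i$. Each pair $\{i,j\}$ shares $\Omega_z$ with $z=\langle a_i,v_j\rangle+\langle a_j,v_i\rangle$.

To use the link, $A$ draws a uniform $y_A$, applies $W_{y_A}$ to her half and sends it. Then $B$ measures the received register and his own half in the Bell basis, obtaining $y_B$.

We may suppose that $A$ applies her Pauli at the outset. Up to a phase, the state is then $\Omega_0$ with $W_{z+y_A}$ applied to the half held by $B$. That operator only adds $z+y_A$ to his outcome. So (3) holds, with $\xi$ the outcome he would get if no Pauli were applied. Eve can generate both the message of $A$ and $\xi$ from her own copy of $\Omega_0$.

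She can also generate $S_T$. Its vectors, and the pairs inside $T$, are independent of the link. Its halves of pairs leaving $T$ are maximally mixed, since the other halves are never used. ∎

## 5 One-way Authentication

The constraint (3) carries only $k$ bits of mutual information, and a shared key of that length would allow forgery with probability about $2^{-k/2}$. The protocol below does better by letting $B$ disclose a tag-dependent part of his vector.

Take $d=9$, and let $k$ be the least even integer with $k\ge L+2$. Encode tags in $\mathbb F^8$. Write $a_A=(a_0,a)$ and $v_B=(v_0,v)$ with $a,v\in\mathbb F^8$.

> **Inner-product authentication**
>
> - **Challenge.** $B$ sends $w=v+v_0\tau_B$.
> - **Response.** $A$ sends $s=a_0+\langle a,\tau_A\rangle$, $u=y_A+\langle a,\tilde w\rangle$ and $v_A$.
> - **Verification.** $B$ accepts if $Z:=y_B+\tilde u+v_0\tilde s+\langle a_B,\tilde v_A\rangle$ is zero.

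**Proposition 5.** *Over an ideal link, this protocol is perfectly complete and has forgery probability at most $2^{1-k}$.*

*Proof.* Substitute $y_A=u+\langle a,\tilde w\rangle$, $a_0=s+\langle a,\tau_A\rangle$ and $v=w+v_0\tau_B$ into (3). This gives

$$Z=\big\langle a,\ w+\tilde w+v_0(\tau_A+\tau_B)\big\rangle+(u+\tilde u)+v_0(s+\tilde s)+\langle a_B,v_A+\tilde v_A\rangle+\xi.\tag{4}$$

Every term vanishes in an undisturbed session with equal tags.

We may assume that Eve obtains a response from $A$ before $B$ decides. If she has not, she can request one and ignore it, starting $A$ on a tag other than $\tau_B$ if necessary. A forgery then requires $\tau_A\ne\tau_B$ and $Z=0$.

The messages $w,s,u$ are masked by the independent uniform values $v,a_0,y_A$. Each mask is used only once before verification. So, in whichever order Eve obtains the messages, $(a,v_0)$ is uniform given $a_B$ and all the values she sees or chooses.

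Condition on those values, with $\tau_A\ne\tau_B$. The vector multiplying $a$ in (4) vanishes for at most one $v_0$. For every other $v_0$, the value $Z$ is uniform. Hence $\Pr[Z=0]\le2\cdot2^{-k}$. ∎

Since $2^{1-k}\le\epsilon/2$ and $k\le L+3$, Lemmas 3 and 4 give the first two upper bounds of Theorem 1. For the third, run two independent classical instances in opposite directions, each with $L+1$ in place of $L$. Each party gives the verdict of the instance in which it is the verifier. Any forgery is a forgery in one of the instances.

> **security:** unconditional  
> **set-up:** classical strings, or Bell pairs  
> **public verifiability:** no  
> **scalability:** optimal up to an additive $O(t+L)$

## 6 Mutual Authentication

By Lemma 2(a), classical credentials cannot avoid paying twice for the two directions. We now avoid this by giving every node copies of the same quantum states. These carry no identity, and Eve holds them too. They provide commitments, which let each bit of the link test both parties at once.

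### 6.1 Commitments from common states

The commitment below is, up to parameters, that of Morimae, Nehoran and Yamakawa [20]; see also Qian [21]. We prove the two estimates that we need.

Let $\mathcal Y=\{0,1\}^{\lambda+3}$, and regard $\mathcal X=\{0,1\}^\lambda$ as a subset of $\mathcal Y$. For $f:\mathcal X\to\mathcal Y$ define

$$|\psi_f\rangle=|\mathcal X|^{-1/2}\sum_{x\in\mathcal X}|f(x)\rangle_C|x\rangle_R,\qquad|\Phi\rangle=|\mathcal Y|^{-1/2}\sum_{y\in\mathcal Y}|y\rangle_C|y\rangle_R,$$

and write $\psi_f,\Phi$ for the corresponding projectors.

To *commit to 0 under $f$*, take $m$ copies of $\psi_f$ and send their $C$ registers. To *commit to 1*, do the same with $\Phi$. To *open*, send the $R$ registers.

To *check against 0*, swap-test each received pair against a fresh copy of $\psi_f$. To *check against 1*, test each pair for being $\Phi$. A check passes if all $m$ tests do, and the registers are then discarded. For fixed $f$, the passing operators are

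$$E_0=\Big(\frac{I+\psi_f}2\Big)^{\otimes m},\qquad E_1=\Phi^{\otimes m}.$$

Let $Q_0$ project the $C$ registers onto strings with at least $m/2$ entries in the image of $f$, and let $Q_1=I-Q_0$. A *measured check against $b$* measures $\{Q_0,Q_1\}$ as soon as the commitment arrives. On opening, it fails if the outcome was not $b$, and otherwise runs the ordinary check. It is used only in the analysis.

**Lemma 6.** *For every $f$, replacing one check by a measured check changes the probability of any event in the surrounding experiment by at most $2^{1-m/4}$.*

*Proof.* The operator $(I+\psi_f)/2$ commutes with the projector of $C$ onto the image of $f$, and equals $I/2$ on its complement. So $\|Q_1E_0Q_1\|\le2^{-m/2}$.

The image contains at most one eighth of $\mathcal Y$. A union bound over sets of positions gives

$$\|Q_0E_1Q_0\|=\operatorname{Tr}(Q_0\Phi^{\otimes m})\le2^m8^{-m/2}=2^{-m/2}.$$

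Thus $\|E_b^{1/2}Q_{1-b}\|\le2^{-m/4}$ for both values of $b$, and

$$\|E_b-Q_bE_bQ_b\|=\|Q_{1-b}E_b+Q_bE_bQ_{1-b}\|\le2^{1-m/4}.$$

The $C$ registers are idle between arrival and checking, so the added measurement may be postponed until the check. It has no effect if the check never occurs. Both checks discard their input and output one bit, with passing operators $E_b$ and $Q_bE_bQ_b$. On any input, including one entangled with other systems, their outputs therefore differ in trace distance by at most the norm above. ∎

**Lemma 7.** *Let $f$ be uniformly random, let $V$ be a register of $D$ qubits whose state depends on $f$, and let $x\in\mathcal X$ be uniform and independent. Then $(V,f(x))$ is within trace distance $\sqrt{D/2^\lambda}$ of $V$ together with an independent uniform string.*

*Proof.* The values of $f$ are independent and classical, so $\sum_{x'}I(f(x'):V)\le I(f:V)\le D$. Apply Pinsker's inequality for each $x'$ and average, using concavity of the square root. ∎

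### 6.2 Gradual release

The parties commit to and reveal their link strings one bit at a time, as in Bluetooth passkey entry [22]. Eve must be prevented from relaying commitments between parties with different tags. We let the bits of the tag select the commitment functions, following the key-selection idea of Dolev, Dwork and Naor [23].

Take $d=0$, so that the link gives $k$-bit strings with $y_B=y_A+\xi$. Let $k$ be the least positive even integer with

$$2^k\ge20g(k+1)2^L.$$

Put $m=8k$ and $N=n^2km$. Let $\lambda$ be the least positive integer with

$$\eta:=4gm\sqrt{2(N+m)(\lambda+3)/2^\lambda}\le2^{-k}.$$

Then $k=L+2\log L+O(1)$, and $\lambda=O(L)$ because $n\le2^L$.

> **Mutual authentication from common states**
>
> **Set-up.** The dealer draws $4g$ independent uniform functions $f_{P,j,\beta}$, indexed by a role $P\in\{A,B\}$, a position $1\le j\le g$ and a bit $\beta$. Every node receives $km$ copies of each corresponding state $\psi_f$, together with its link credential.
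>
> **Authentication.** Consider a party with role $P$, tag $\tau$ and link string $y$, and let $P'$ be the other role. In each round $i=1,\dots,k$ it does the following.
>
> 1. For every $j$, commit to $y_i$ under $f_{P,j,\tau_j}$.
> 2. Receive $g$ commitments.
> 3. Open its own commitments.
> 4. Receive the openings. For every $j$, check the $j$th against its own bit $y_i$ under $f_{P',j,\tau_j}$. If any check fails, reject and stop.
>
> **Verification.** A party accepts if it completes all $k$ rounds.

**Proposition 8.** *Over an ideal link, this protocol is perfectly complete and has forgery probability at most $\epsilon/2$. This holds whenever at most $N$ copies of each state are issued, even if Eve holds all those not reserved for the session.*

*Proof.* In an undisturbed session every test passes with certainty. For unforgeability, we show that Eve must in effect guess all but one of the $k$ link bits.

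**Isolating one position.** At the moment of a forgery, the accepting party has a tag, and the other has a different tag or none. So there is a pair $(j,\beta)$ such that the tag of $A$, if any, has $j$th bit $\beta$, and the tag of $B$, if any, has $j$th bit $1-\beta$.

Fix $(j,\beta)$, and end the experiment if Eve supplies a tag violating this condition. It suffices to bound the probability that someone accepts in this restricted experiment, and to multiply by $2g$.

At position $j$, party $A$ now checks under $f_{B,j,\beta}$ and party $B$ checks under $f_{A,j,1-\beta}$. Call these two functions *exposed*. Neither honest party ever commits under an exposed function. Replace all checks under exposed functions by measured checks. There are at most $2k$ of them, so by Lemma 6 the acceptance probability changes by at most $4k\cdot4^{-k}$.

**At most one wrong guess.** Call the first party to complete step 2 of round $i$ the *leader* of that round. Its measurement at position $j$ has just produced a bit. Set $\chi_i=1$ if this equals the leader's own $i$th link bit, and $\chi_i=0$ otherwise. Rounds acquire leaders in increasing order.

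If $\chi_i=0$, the leader cannot pass round $i$. It therefore neither accepts nor leads a later round. Suppose that some party accepts. Then all $k$ rounds have leaders, and $\chi_i=1$ in every round led by that party. The other party leads at most one round with $\chi_i=0$. Hence $\chi$ is one of the $k+1$ strings with at most one zero.

**Each guess is almost fair.** Fix $e\in\{0,1\}^k$. Let $p_i$ be the probability that rounds $1,\dots,i$ have leaders and $\chi_1\cdots\chi_i=e_1\cdots e_i$, with $p_0=1$. We claim that

$$p_i\le\tfrac12(p_{i-1}+\eta)+\eta.\tag{5}$$

Stop the experiment when round $i$ acquires a leader, before that party opens. Nobody has yet performed step 3 or 4 of this round. So the $i$th bit of $y_A$ has affected the interaction only through the $C$ registers sent in step 1 of round $i$, whose $R$ registers are untouched. For a commitment to 1, these $C$ registers hold independent uniform strings. For a commitment to 0 under $f$, they hold samples $f(x)$ at independent uniform points, and $f$ is not exposed.

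The stopped experiment can therefore be simulated exactly from:

- the string $y_A$ and the full tables of the two exposed functions;
- $N$ copies of $\psi_f$ for each unexposed $f$;
- $m$ samples $f(x)$ for each unexposed $f$, used only for commitments to 0 in round $i$.

Replace these samples one at a time by independent uniform strings. At each step, the other data depending on the relevant $f$ occupy at most $2(N+m)(\lambda+3)$ qubits. There are at most $4gm$ steps, so Lemma 7 bounds the total change in trace distance by $\eta$.

After the replacement, commitments to 0 and to 1 in round $i$ are identical. The $i$th bit of $y_A$ is then uniform and independent of the whole record of the stopped experiment. This record includes whether there is a leader, its identity and measured bit, the earlier $\chi$ values, and $\xi$ if it has been chosen. So $\chi_i$ is a fair coin given the event that round $i$ has a leader and the earlier values match $e$. That event now has probability at most $p_{i-1}+\eta$. Undoing the replacement costs a further $\eta$, which proves (5).

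**Summing up.** Iterating (5) gives $p_k\le2^{-k}+3\eta\le4\cdot2^{-k}$. The forgery probability is therefore at most

$$2g\big(4(k+1)2^{-k}+4k\cdot4^{-k}\big)\le10g(k+1)2^{-k}\le\epsilon/2.\qquad∎$$

*Proof of the remaining upper bounds in Theorem 1.* The common states occupy $4g\cdot km\cdot2(\lambda+3)=O(L^4)$ qubits per node. They are independent of the link credentials, and for fixed functions they are a product across the nodes. The polynomial dealer thus gives separable credentials of size $(t+2)k+O(L^4)$. The Bell-pair dealer gives size $(n-1)k/2+O(L^4)$. Lemmas 3 and 4 and Proposition 8 give the last two rows, with $L'=k$.

The only inefficient step is drawing the functions. Each matrix entry of $\psi_f^{\otimes N}$ depends on at most $2N$ values of $f$. Choosing each $f$ to be a random polynomial of degree less than $2N$ over the field of order $2^{\lambda+3}$ therefore leaves the joint state of the credentials unchanged. With this choice the dealer runs in polynomial time. ∎

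> **security:** unconditional  
> **set-up:** common quantum states, with classical strings or Bell pairs  
> **public verifiability:** no  
> **scalability:** optimal up to an additive $O(t\log(2L)+L^4)$

## 7 Applications

**Message authentication.** The saving of Section 5 appears at moderate sizes and needs no quantum hardware. For $L=128$ and $t=1000$, a single-message scheme with classical credentials needs at least $256{,}256$ bits per node. Theorem 1 gives at most $133{,}620$, against a lower bound of $128{,}128$.

**Authentication for QKD.** A QKD round can be authenticated by comparing the two records of its public discussion at the end [5]. Both parties need the verdict, so this is mutual authentication. The last three rows of Theorem 1 give the cost of preparing a node to make this comparison with a partner not known in advance.

**Several sessions.** Sessions at nodes other than $A$ and $B$ are covered by counting those nodes among the $t$ compromised ones. The Bell-pair scheme of Section 6 gives more. Issue $r\le n-1$ sets of common states to each node, for a cost of $(n-1)L'/2+O(rL^4)$. Every node can then run concurrent sessions with $r$ distinct partners, with roles fixed by the order of the names.

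The forgery bound still holds for each honest pair, however many other nodes are compromised. Indeed, the other sessions use independent links and other copies of the common states. At most $N$ copies of each state are issued, so Proposition 8 lets us give all of these to Eve.

## 8 Outlook

The poor scalability reported in [1] is unavoidable in this model. With perfect completeness and any number of compromised nodes, every credential needs at least $(n-1)L/2$ qubits. The usual cost is nevertheless up to four times the optimum. For mutual authentication, one factor of two comes from common quantum states and the other from entanglement.

Our security notion is game-based, with the compromised set fixed in advance, and we have not proved composability. The quantum constructions assume noiseless channels and long-term quantum memory. The $O(L^4)$ overhead means that the mutual scheme gains only when $t\gg L^3$, so its advantage is asymptotic. It remains open to reduce this overhead, to find the exact cost for small $t$, and to decide whether the same leading terms suffice when every node uses all of its $n-1$ links.
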